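\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mV}{{\mathcal V}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\fa}{{\mathsf a}}
\newcommand{\fb}{{\mathsf b}}
\newcommand{\fc}{{\mathsf c}}
\newcommand{\fd}{{\mathsf d}}
\newcommand{\fe}{{\mathsf e}}
\newcommand{\ff}{{\mathsf f}}
\newcommand{\fn}{{\mathsf n}}
\newcommand{\fp}{{\mathsf p}}
\newcommand{\tp}{\tilde{\mathsf p}}
\newcommand{\fq}{{\mathsf q}}
\newcommand{\fu}{{\mathsf u}}
\newcommand{\fy}{{\mathsf y}}
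\newcommand{\fz}{{\mathsf z}}
\newcommand{\nul}{{\mathsf N}}
\newcommand{\ran}{{\mathsf R}}
\newcommand{\dom}{{\mathsf D}}
\newcommand{\clos}[1]{\overline{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tpp}{{\mathrm{top}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[The sharp $A_2$ bound for degenerate elliptic systems]
{The sharp $A_2$ bound in the quadratic estimate for degenerate elliptic equations and systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auscher, Ros\'en and Rule proved a quadratic estimate for the first order operators $DB$ attached to elliptic systems that degenerate like an $A_2$ weight $w$. We determine the exact growth of its constant. If $\omega$ is the angle of accretivity of $B$, the constant is $O([w]_{A_2}^{\omega/\pi})$. This order is attained, for every $\omega$ and in every dimension $n\ge2$, by scalar equations with real coefficients. We deduce the sharp $A_2$ bounds for the holomorphic functional calculus and for both halves of the weighted Kato square root estimate. The upper bound also holds for weighted Hodge--Dirac operators on differential forms.
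\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Elliptic equations whose degeneracy is measured by a weight $w\in A_2(\R^n)$ go back to Fabes, Kenig and Serapioni \cite{FKS}. The solution of the Kato square root problem \cite{AHLMcT} was carried over to this setting by Cruz-Uribe and Rios \cite{CR}. Auscher, Ros\'en and Rule \cite{ARR} then built an $L^2$ theory of boundary value problems for such equations and systems. It rests on the operator
\begin{equation}\label{eq:D}
D=\begin{bmatrix}0&\divv_w\\-\nabla&0\end{bmatrix},\qquad \divv_w=\tfrac1w\divv w,
\end{equation}
which is self-adjoint in $L^2(\R^n,w;\C^{m(1+n)})$. Their main result \cite[Theorem 3.3]{ARR} says that for every bounded multiplication operator $B$ which is accretive on the range of $D$,
\begin{equation}\label{eq:QE}
\int_0^\infty\|tDB(I+t^2(DB)^2)^{-1}v\|^2_{L^2(w)}\,\frac{dt}t\le C(w,B)\,\|v\|_{L^2(w)}^2 .
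\end{equation}
This has since been extended to manifolds \cite{AMR}, to some matrix degeneracies \cite{BR1} and to cylinders \cite{BR2}, and the square root estimate has a parabolic version \cite{AEN}. In this line of work the constants depend on $[w]_{A_2}$ in an unspecified way, and we do not know of an earlier explicit bound, from above or from below.

For Calder\'on--Zygmund operators the corresponding question is answered by Hyt\"onen's linear bound \cite{H}. Sharp bounds are also known for operators built from a uniformly elliptic operator, when the weight appears in the norm only \cite{BFP}. In \eqref{eq:QE} the weight is part of the operator too, and the answer is of a different kind. Let $\omega\in[0,\pi/2)$ be the angle of accretivity of $B$. We prove that
\begin{equation}\label{eq:sharp}
C(w,B)\lesssim [w]_{A_2}^{\,\omega/\pi},
\end{equation}
with an implicit constant that depends only on $n$, $m$ and the ellipticity constants of $B$. More precisely, our results are the following.

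1. The bound \eqref{eq:sharp}, for the operator \eqref{eq:D} and for its analogues on differential forms, including the full weighted Hodge--Dirac operator (Theorem \ref{th:main}).

2. A lower bound of the same order, with no logarithmic loss, for all $n\ge2$ and all $\omega\in(0,\pi/2)$ (Theorem \ref{th:sharp}).

3. The sharp bound $[w]_{A_2}^{\omega/\pi}$ for the $H^\infty$ functional calculus of $DB$, and the sharp bound $[w]_{A_2}^{\omega/(2\pi)}$ in each half of the Kato estimate (Corollaries \ref{cor:calculus} and \ref{cor:kato}).

4. Well-posedness of the boundary value problems of \cite{ARR} for $t$-independent coefficients $A$ with $\|w^{-1}A-I\|_\infty\le c/\log(e[w]_{A_2})$ (Corollary \ref{cor:bvp}).

The lower bounds concern the operator \eqref{eq:D} with $n\ge2$, and the one for the functional calculus uses a system of two equations. We make no claim of optimality in the other cases.

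The square function in \eqref{eq:QE} thus has norm $O([w]_{A_2}^{1/4})$, whatever the angle. The weighted maximal function, Riesz transforms and Poincar\'e inequality, all used in \cite{ARR}, can each cost more than that, so a different proof is needed. The exponent has two sources. In any Hilbert space, $N$ consecutive dyadic scales contribute at most $N^{2\omega/\pi}$ to \eqref{eq:QE}. On the other hand, once the scales are grouped in blocks of length $N\sim[w]_{A_2}^{1/2}$, a quadratic estimate holds for the blocks with a constant independent of $w$.

The first fact comes from function theory in the disc. Some growth in $N$ is unavoidable, by McIntosh's example \cite{Mc}. Bounds of the form $N^{1-\delta}$ are known in the parallel problem of nested Galerkin approximations, see Feischl \cite{Fe} and Gantumur \cite{Ga}.

The second fact is the main one. The $A_2$ constant enters its proof once, in a div--curl inequality in the spirit of \cite{MT,CLMS}. This inequality uses the weighted and the unweighted averages of \cite{ARR}, normalised as in two-weight theory \cite{NTV}. It holds up to a space of bounded dimension, and that space has to be handled at no further cost in $w$. For this we replace stopping times by a Bellman function with a parameter. This device is due to Nazarov, Pisier, Treil and Volberg \cite{NPTV}, and we follow the way Culiuc and Treil \cite{CT} use it for the matrix-weighted Carleson embedding theorem. Their spaces are finite-dimensional and ours are not, so the parameter has to be removed differently (Lemma \ref{lem:parameter}). The test functions are resolvents, as in \cite{AHLMcT,AKMc}.

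The extremal weights start from the non-symmetric matrix of Kenig, Koch, Pipher and Toro \cite{KKPT}. A quasiconformal change of variables of distortion $O(M)$ spreads its line of discontinuity over $M$ scales. The resulting anisotropic operator is then approximated, in the sense of homogenisation \cite{MT}, by operators with scalar weights of contrast $O(M^2)$.

\section{Preliminaries on weights and forms}

Let $w\in A_2(\R^n)$ and write $dw=w\,dx$. In Sections 2 and 3 we set
$$
M=[w]_{A_2}^{1/2},\qquad [w]_{A_2}=\sup_Q\frac1{|Q|^2}\int_Qw\,dx\int_Qw^{-1}dx,
$$
the supremum being over cubes. \emph{Implicit constants never depend on $w$.} The domain, null space and range of an operator are denoted by $\dom$, $\nul$ and $\ran$.

\subsection{Smooth averages of Muckenhoupt weights}

Let $G_j$, $j\in\Z$, be the convolution kernel of $(I-4^{-j}\Delta)^{-1}$. For $i>j$ let $G_{j,i}=G_j*\dots*G_{i-1}$. Let $\rho_j=G_{j,\infty}$ be the limit, whose Fourier transform is $\prod_{i\ge j}(1+4^{-i}|\xi|^2)^{-1}$. All of these are radial probability densities, and
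\begin{equation}\label{eq:refine}
\rho_j=2^{jn}\rho_0(2^j\cdot)=G_{j,i}*\rho_i,\qquad \rho_{j+1}-\rho_j=-4^{-j}\Delta\rho_j .
\end{equation}
We write $\av f_j=\rho_j*f$.

\begin{lem}\label{lem:kernel}
There are an integer $i_0$ and a constant $C_0$, depending only on $n$, with the following properties.
\begin{enumerate}
\item $|\nabla G_{j,i}|\le C_02^jG_{j,i}$ for $j+i_0\le i\le\infty$.
\item $\rho_j\lesssim G_{j,i}$ for $i\ge j+i_0$.
\item $\av w_i\av{w^{-1}}_{j}\lesssim M^2$ on $\R^n$ when $|i-j|\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling, take $j=0$. The function $G_{0,n+1}$ is positive and $C^1$. By partial fractions it equals $\sum_{l=0}^nc_lG_l$ with $c_0>0$. The Bessel kernel $G_0$ and $|\nabla G_0|$ are both asymptotic to a positive multiple of $|x|^{(1-n)/2}e^{-|x|}$ at infinity. Hence $|\nabla G_{0,n+1}|\le C_0G_{0,n+1}$. Convolution with a probability measure preserves this inequality, which proves (1) for $i\ge n+1$.

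For each coordinate, $\int e^{\pm x_l/2}\rho_0\,dx\le\prod_{i\ge1}(1-4^{-i})^{-1}<\infty$. By (1), $\rho_0(x)\lesssim\int_{B(x,1)}\rho_0$, so $\rho_0$ decays exponentially. Choose $i_0\ge n+1$ with $\int e^{C_0|z|}\rho_{i_0}(z)\,dz<\infty$. For $i\ge i_0$, (1) and \eqref{eq:refine} give $\rho_0\le G_{0,i}\int e^{C_0|z|}\rho_i(z)\,dz\lesssim G_{0,i}$.

Finally, let $Q_l$ be the cube with centre $y$ and side $2^l$. The product in (3) at $y$ is at most a multiple of
$$
\sum_{l,l'\ge0}2^{-(2n+1)(l+l')}\int_{Q_l}w\int_{Q_{l'}}w^{-1}
\le M^2\sum_{l,l'\ge0}2^{-(2n+1)(l+l')}2^{2n\max(l,l')}\lesssim M^2.\qedhere
$$
\end{proof}

By (1), \eqref{eq:refine} and induction, every derivative of $\rho_0$ is bounded by a multiple of $\rho_0$. The averages used below are therefore smooth functions.

\subsection{Weighted Dirac operators}\label{sec:dirac}

Fix $m\ge1$ and $1\le k\le n$. Let
$$
E=(\wedge^0\C^n\oplus\dots\oplus\wedge^k\C^n)\otimes\C^m,\qquad \mH=L^2(\R^n,w;E).
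$$
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(w)$. Let $d$ be the exterior derivative and $\delta$ its formal adjoint for Lebesgue measure, so that $d\delta+\delta d=-\Delta$. We denote by $h^\tpp$ the component of degree $k$ of an $E$-valued function $h$. If $h\in L^2_{\rm loc}(w)$, then $h$ and $wh$ are locally integrable, and we set
$$
\Gamma h=d(h-h^\tpp),\qquad \Gamma^*h=w^{-1}\delta(wh),\qquad \pd h=(\Gamma h,\Gamma^*h),
$$
whenever these distributional derivatives are locally integrable functions.

Give $\Gamma$ and $\Gamma^*$ their maximal domains in $\mH$. Mollifiers converge in $L^2(w)$ \cite[Lemma 2.2]{ARR}, so $C_0^\infty$ is a core for $\Gamma$, and $\Gamma^*$ is indeed the adjoint of $\Gamma$. Since $\ran(\Gamma)\subset\nul(\Gamma)$, the operator
$$
D=-\Gamma-\Gamma^*
$$
is self-adjoint and $\|Dh\|=\|\pd h\|$, see \cite[Section 4]{AKMc}. The top component of $Dh$ is exact, so $dv^\tpp=0$ for all $v\in\clos{\ran(D)}$. For $k=1$, $D$ is the operator \eqref{eq:D}. For $k=n$ it is, up to sign, the weighted Hodge--Dirac operator.

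\subsection{Local spaces and families of quadratic forms}

Pairs $(j,y)\in\Z\times\R^n$ take the place of dyadic cubes. Set
$$
(f,g)_{j,y}=\int_{\R^n}\rho_j(y-x)\,f(x)\cdot\clos{g(x)}\,dw(x).
$$
We often drop $y$ and write $(f,g)_j$ and $\|f\|_j$. Let $\mH_j$ be the space of $E$-valued $h$ with $\|h\|_j<\infty$, and let
$$
\mK_j=\{h\in\mH_j: dh^\tpp=0\},\quad
\mD_j=\{h\in\mH_j:\|\pd h\|_j<\infty\},\quad \mV_j=\mK_j\cap\mD_j .
$$
The space $\mK_j$ is closed in $\mH_j$, and $\mV_j$ is a Hilbert space for the graph norm of $\pd$.

By Lemma \ref{lem:kernel}, $\rho_j(y-\cdot)/\rho_j(y'-\cdot)\le e^{C_02^j|y-y'|}$. So these spaces do not depend on $y$, and the inner product depends continuously on $y$ in norm. The forms and extremal values defined below inherit this continuity, and are in particular measurable in $y$. We have
\begin{equation}\label{eq:martingale}
(f,g)_{j,y}=\int G_j(y-y')(f,g)_{j+1,y'}\,dy',\qquad \int\|f\|_{j,y}^2\,dy=\|f\|^2 .
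\end{equation}
Hence $\mH\subset\mH_j\subset\mH_{j+1}$, and the other spaces also increase with $j$.

A \emph{family} $\ff$ assigns to each $(j,y)$ a Hermitian quadratic form $\ff_{j,y}$ on $\mV_j$. We write $\ff(h,g)$ for its polarisation. Its \emph{expectation} is the family
$$
(\E\ff)_{j,y}(h)=\int G_j(y-y')\,\ff_{j+1,y'}(h)\,dy' .
$$
Inequalities between families are meant at each $(j,y)$, with uniform constants. The basic families are
\begin{gather*}
\fn(h)=\|h\|_j^2,\qquad \fp(h)=4^{-j}\|\pd h\|_j^2,\\
\fa(h)=\frac{|\av h_j(y)|^2}{\av{w^{-1}}_j(y)}+\frac{|\av{wh}_j(y)|^2}{\av w_j(y)},\qquad
\fb=\sum_{i\ge0}2^{-i}\,\E^i\fa .
\end{gather*}
By \eqref{eq:martingale}, $\E\fn=\fn$ and $\E\fp=\fp/4$. The Cauchy--Schwarz inequality gives $\fa\le2\fn$ and $\fa\le\E\fa$. As $\fb=\fa+\frac12\E\fb$, we get
\begin{equation}\label{eq:b}
2\fa\le\fb\le4\fn,\qquad \E\fb-\fb=\fb-2\fa\ge0 .
\end{equation}

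\subsection{A div--curl inequality}

\begin{prop}\label{prop:divcurl}
We have $\fn\lesssim M(\fb+\fp)$.
\end{prop}

\begin{proof}
Translations and dilations preserve $[w]_{A_2}$, so take $(j,y)=(0,0)$ and write $\rho=\rho_0$. Let $h\in\mV_0$. For $i\ge i_0$ set $f_i=\av h_i$, $F_i=\av{wh}_i$ and
$$
\mE_i(x)=(\E^{i_0}\fa)_{i,x}(h)+\|\pd h\|_{i,x}^2 .
$$
Since $dh^\tpp=0$, we have $df_i=\av{\Gamma h}_i$. Also $\delta F_i=\av{w\Gamma^*h}_i$. We claim that
\begin{equation}\label{eq:pointwise}
\begin{aligned}
|f_i|+2^{-i}|\nabla f_i|+|df_i|+2^{-i}|\nabla df_i|&\lesssim(\av{w^{-1}}_i\,\mE_i)^{1/2},\\
|F_i|+2^{-i}|\nabla F_i|+|\delta F_i|+2^{-i}|\nabla\delta F_i|&\lesssim(\av w_i\,\mE_i)^{1/2}.
\end{aligned}
\end{equation}
Indeed, by Lemma \ref{lem:kernel}(1) the left side of the first line is at most a multiple of $G_{i,i+i_0}*|f_{i+i_0}|+\av{|\Gamma h|}_i$. Now use $|f_{i+i_0}|^2\le\av{w^{-1}}_{i+i_0}\,\fa_{i+i_0}(h)$ and the Cauchy--Schwarz inequality. The second line is proved in the same way. Moreover, by Lemma \ref{lem:kernel}(2),
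\begin{equation}\label{eq:Ei}
\int\rho\,\mE_i\,dx\lesssim\int G_{0,i}\,\mE_i\,dx=(\E^{i+i_0}\fa)_{0,0}(h)+\fp_{0,0}(h).
\end{equation}

Let $I_i=\int\rho\,f_i\cdot\clos{F_i}\,dx$. Since $\rho*\rho_i\lesssim G_{0,i}*\rho_i=\rho$, convolution with $\rho_i$ is an approximate identity in $L^1(\rho\,dx)$. This space contains $h$, $wh$ and $w|h|^2$. As $|f_i||F_i|\lesssim M\av{w|h|^2}_i$, the generalised dominated convergence theorem gives $I_i\to\fn(h)$.

By \eqref{eq:refine}, $f_{i+1}-f_i=4^{-i}(d\delta+\delta d)f_i$, and likewise for $F_i$. Write
$$
f_{i+1}\cdot\clos{F_{i+1}}-f_i\cdot\clos{F_i}=(f_{i+1}-f_i)\cdot\clos{F_{i+1}}+f_i\cdot\clos{(F_{i+1}-F_i)}
$$
and integrate by parts in two of the four resulting terms. This gives
\begin{multline*}
I_{i+1}-I_i=4^{-i}\int\Big(\delta f_i\cdot\clos{\delta(\rho F_{i+1})}+\rho\,\delta df_i\cdot\clos{F_{i+1}}\\
+d(\rho f_i)\cdot\clos{dF_i}+\rho f_i\cdot\clos{d\delta F_i}\Big)\,dx .
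\end{multline*}
Nothing comes from infinity, because all the products involved are integrable by \eqref{eq:pointwise}, \eqref{eq:Ei} and Lemma \ref{lem:kernel}(3). Recall that $|\nabla\rho|\lesssim\rho$. In each of the four terms, \eqref{eq:pointwise} loses exactly one factor $2^i$. Hence
$$
|I_{i+1}-I_i|\lesssim2^{-i}M\int\rho\,(\mE_i+\mE_{i+1})\,dx,\qquad |I_{i_0}|\lesssim M\int\rho\,\mE_{i_0}\,dx .
$$
Sum over $i\ge i_0$ and use \eqref{eq:Ei}.
\end{proof}

\begin{cor}\label{cor:c}
The family $\fc=5\fn-\fb+\fp$ satisfies $\fc\sim\fn+\fp$ and $\fc-\E\fc\ge0$. At each $(j,y)$ there is a subspace of $\mV_j$, of codimension at most $r:=2\dim E$, on which $\fc\lesssim M(\fc-\E\fc)$.
\end{cor}

\begin{proof}
By \eqref{eq:b}, $\fc-\E\fc=\fb-2\fa+\frac34\fp\ge0$. Apply Proposition \ref{prop:divcurl} on the subspace defined by $\av h_j(y)=\av{wh}_j(y)=0$, where $\fa$ vanishes.
\end{proof}

\section{The sharp quadratic estimate}

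\subsection{The operators $DB$}

Let $D$ be as in Section \ref{sec:dirac}. Let $B\in L^\infty(\R^n;\mathcal L(E))$, and assume that for some $\kappa>0$ and $\omega\in[0,\pi/2)$,
\begin{equation}\label{eq:accretive}
\re(Bv,v)\ge\kappa\|v\|^2,\qquad |\arg(Bv,v)|\le\omega,\qquad 0\ne v\in\clos{\ran(D)} .
\end{equation}
Then $B^*$ satisfies \eqref{eq:accretive} as well. By \cite[Proposition 3.1]{ARR}, the operator $DB$ is bisectorial of angle $\omega$, its adjoint is $B^*D$, and $\mH=\clos{\ran(D)}\oplus\nul(DB)$. For real $t$ set
$$
R_t^B=(I+itDB)^{-1},\qquad P_t^B=(I+t^2(DB)^2)^{-1},\qquad Q_t^B=tDBP_t^B .
$$
These facts hold for any self-adjoint operator $D$ in a Hilbert space. The norms of $R_t^B$, $P_t^B$, $Q_t^B$ and of the projections in the splitting are bounded in terms of $\kappa$ and $\|B\|_\infty$ alone. We also note that
\begin{equation}\label{eq:coercive}
\kappa\|Du\|\le\|B^*Du\|,\qquad u\in\dom(D),
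\end{equation}
and that the identity $Q_s^B=\big(\frac stP_s^B+\frac ts(I-P_s^B)\big)Q_t^B$ gives
\begin{equation}\label{eq:discrete}
\int_0^\infty\|Q_t^Bv\|^2\,\frac{dt}t\sim\sum_{j\in\Z}\|Q^B_{2^j}v\|^2 .
\end{equation}
In this section, implicit constants depend only on $n$, $m$, $\kappa$ and $\|B\|_\infty$.

\subsection{The main theorems}

\begin{thm}\label{th:main}
Let $n,m\ge1$, $1\le k\le n$ and $w\in A_2(\R^n)$. If $B$ satisfies \eqref{eq:accretive}, then
$$
\int_0^\infty\|Q_t^Bv\|^2\,\frac{dt}t\le C\,[w]_{A_2}^{\,\omega/\pi}\,\|v\|^2,\qquad v\in\mH,
$$
where $C$ depends only on $n$, $m$, $\kappa$ and $\|B\|_\infty$.
\end{thm}

\begin{thm}\label{th:sharp}
Let $n\ge2$, $k=m=1$ and $0<\omega<\pi/2$. There is $c_\omega>0$ with the following property. For every $K\ge1$ there are a weight $w$ with $[w]_{A_2}\le K$, a real $B$ satisfying \eqref{eq:accretive} with $\kappa=1$ and $\|B\|_\infty\le1/\cos\omega$, and a non-zero $v\in\mH$, such that
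$$
\int_0^\infty\|Q_t^Bv\|^2\,\frac{dt}t\ge c_\omega K^{\omega/\pi}\|v\|^2 .
$$
\end{thm}

Theorem \ref{th:sharp} is proved in Section \ref{sec:example}. The rest of this section proves Theorem \ref{th:main}.

\subsection{Reduction to an estimate for blocks of scales}

We first find the cost of $N$ scales.

\begin{lem}\label{lem:triangular}
Let $(g_{pq})_{1\le p,q\le N}$ be a complex matrix such that $\sum g_{pq}\xi_p\clos{\xi_q}$ lies in the sector $\Sigma=\{|\arg z|\le\omega\}\cup\{0\}$ for all $\xi\in\C^N$. Assume that $\sum_{p-q=l}|g_{pq}|\le2^{-l}$ for all $l\ge0$. Then $|\sum g_{pq}|\le CN^{2\omega/\pi}$, with an absolute constant $C$.
\end{lem}

\begin{proof}
The function $F(z)=\sum g_{pq}z^{q-p}$ maps the unit circle into $\Sigma$. Write $F=F_++F_-$, where $F_+$ collects the terms with $q>p$. Then $|F_-|\le3$ for $|z|\ge3/4$, and $F_+$ is a polynomial of degree less than $N$ with $F_+(0)=0$. We have $\re F_+\ge-3$ on the unit circle, hence in the disc. The Borel--Carath\'eodory inequality gives $|F_+|\le18$ for $|z|=3/4$.

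On the annulus $3/4\le|z|\le1$ we have $\re(F+7)\ge1$, so we may expand
$$
H(z)=\log(F(z)+7)=\sum_{l\in\Z}a_lz^l .
$$
As $|H|\le C$ on the inner circle, $|a_{-l}|\le C(3/4)^l$ for $l\ge0$. Therefore
$$
\tilde H(z)=\sum_{l\ge0}a_lz^l-\sum_{l\ge1}\clos{a_{-l}}\,z^l
$$
is holomorphic on the closed unit disc, $|\tilde H(0)|\le C$, and $|\tilde H-H|\le C$ for $7/8\le|z|\le1$. On the unit circle, $|\im\tilde H|=|\im H|\le\omega$. The conjugate Poisson kernel at radius $\varrho$ has normalised $L^1$ norm $\frac2\pi\log\frac{1+\varrho}{1-\varrho}$. Hence
$$
\re\tilde H(z)\le C+\frac{2\omega}\pi\log\frac{1+|z|}{1-|z|}.
$$
With $\varrho=1-1/(8N)$, this gives $|F_+|\le CN^{2\omega/\pi}$ on $|z|=\varrho$. The maximum principle for $z^{-N}F_+$ in $|z|\ge\varrho$ gives $|F_+(1)|\le C\varrho^{-N}N^{2\omega/\pi}$, and $\varrho^{-N}\le 8/7$.
\end{proof}

\begin{prop}\label{prop:finite}
For all $a>0$, all integers $N\ge1$ and all $v\in\mH$,
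$$
\int_a^{2^Na}\|Q_t^Bv\|^2\,\frac{dt}t\lesssim N^{2\omega/\pi}\|v\|^2 .
$$
\end{prop}

\begin{proof}
Let $\tau_p=2^p\tau$ and $v_p=Q_{\tau_p}^Bv$ for $1\le p\le N$. It suffices to bound $S=\sum\|v_p\|^2$ uniformly in $\tau>0$. Set
$$
u_p=(I+\tau_p^2(B^*D)^2)^{-1}v_p,\qquad e_p=\tau_pDu_p .
$$
Then $B^*e_p=(Q_{\tau_p}^B)^*v_p$, so that $S=(v,B^*\sum e_p)$. We have $\|u_p\|\lesssim\|v_p\|$. By \eqref{eq:coercive},
$$
\tau_p\|DB^*e_p\|\lesssim\|\tau_p^2(B^*D)^2u_p\|\lesssim\|v_p\| .
$$
So $g_{pq}=(B^*e_p,e_q)=\tau_q(DB^*e_p,u_q)$ satisfies $|g_{pq}|\lesssim2^{q-p}\|v_p\|\|v_q\|$, and $\sum_{p-q=l}|g_{pq}|\lesssim 2^{-l}S$. Since $e_p\in\ran(D)$, \eqref{eq:accretive} and Lemma \ref{lem:triangular} give
$$
\kappa\Big\|\sum e_p\Big\|^2\le\Big|\sum g_{pq}\Big|\lesssim N^{2\omega/\pi}S .
$$
Thus $S\lesssim\|v\|N^{\omega/\pi}S^{1/2}$.
\end{proof}

The following estimate for blocks is proved in Sections \ref{sec:resolvents}--\ref{sec:conclusion}.

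\begin{prop}\label{prop:block}
There is $c>0$, depending only on $n$, $\kappa$ and $\|B\|_\infty$, such that the following holds with $t_j=c\,2^{-j}$. For every integer $N\ge M$,
$$
\sum_{j\in\Z}\|(R^B_{t_{j+N}}-R^B_{t_j})v\|^2\lesssim N\|v\|^2,\qquad v\in\clos{\ran(D)} .
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $Q_t^B$ vanishes on $\nul(DB)$, we may take $v\in\clos{\ran(D)}$. Let $N=\lceil M\rceil\le2M$. Fix $j$ and set $a=t_{j+N}$, $b=t_j$ and $v_j=(R_a^B-R_b^B)v$. The resolvent identity $R_a^B-R_b^B=i(b-a)DBR_a^BR_b^B$ yields
$$
i(b-a)Q_t^Bv=\Big(tP_t^B+i(a+b)Q_t^B-\frac{ab}t(I-P_t^B)\Big)v_j .
$$
As $b\ge2a$, we obtain $\|Q_t^Bv\|\lesssim\|Q_t^Bv_j\|+(t/b+a/t)\|v_j\|$. By Proposition \ref{prop:finite},
$$
\int_{t_{j+N}}^{t_j}\|Q_t^Bv\|^2\,\frac{dt}t\lesssim N^{2\omega/\pi}\|v_j\|^2 .
$$
Sum over $j$. The intervals cover $(0,\infty)$ exactly $N$ times, and $\sum\|v_j\|^2\lesssim N\|v\|^2$. This leaves the bound $N^{2\omega/\pi}\le2[w]_{A_2}^{\omega/\pi}$.
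\end{proof}

\subsection{Resolvents in the local spaces}\label{sec:resolvents}

The next lemma takes the place of off-diagonal estimates and fixes the constant $c$.

\begin{lem}\label{lem:resolvent}
There is $c\in(0,1)$ such that the following holds for $0<t\le c\,2^{-j}$. The operator $I+itDB$, with domain $\{h\in\mH_j:Bh\in\mD_j\}$, is invertible in $\mH_j$. The inverses for different $j$ agree with each other and with $R_t^B$, so we keep this notation. They map $\mK_j$ into itself. Uniformly in $y$, we have:
\begin{enumerate}
\item $\|R_t^Bh\|_j\lesssim\|h\|_j$ for $h\in\mH_j$.
\item $\re(h,R_t^Bh)_j\ge\frac12\|h\|_j^2-Ct^2\|\pd h\|_j^2$ for $h\in\mV_j$.
\item If $f\in\mK_j$ and $|(f,g)_j|\le\lambda t\|\pd g\|_j$ for all $g\in\mV_j$, then $\|R_t^Bf\|_j\lesssim\lambda$.
\item All of this holds for $B=I$ too. In that case $R_t^I\mK_j\subset\mV_j$ and $t\|\pd R_t^Ih\|_j\lesssim\|h\|_j$. Moreover $\|h-R_t^Ih\|_j\lesssim t\|\pd h\|_j$ for $h\in\mV_j$.
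\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta=\rho_j(y-\cdot)^{1/2}$, so that $|\nabla\eta|\lesssim2^j\eta$. Multiplication by $\eta$ is unitary from $\mH_j$ onto $\mH$. By the Leibniz rule it maps $\mD_j$ onto $\dom(D)$, and
$$
\eta Dh=(D+X)\eta h,\qquad \big|\,\|\pd h\|_j-\|D\eta h\|\,\big|\lesssim2^j\|h\|_j,
$$
where $X$ is a multiplication operator with $\|X\|_\infty\lesssim2^j$. If $c$ is small, then $U=I+itR_t^BXB$ satisfies $\|U^{-1}\|\le2$ on $\mH$. As $I+it(D+X)B=(I+itDB)U$, the required inverse is $\eta^{-1}U^{-1}R_t^B\eta$. This proves (1). The inverses agree because the domains are nested and the operators are injective. The space $\mK_j$ is preserved because $h-R_t^Bh=itDBR_t^Bh$ has an exact top component.

For $h\in\mV_j$, the last identity also gives
$$
|(h,h-R_t^Bh)_j|=t\,|((D+X^*)\eta h,\eta BR_t^Bh)|\lesssim(t\|\pd h\|_j+c\|h\|_j)\|h\|_j .
$$
This proves (2) once $c$ is small enough. Part (4) follows from (1) and the identities $itDR_t^Ih=h-R_t^Ih$ and, for $h\in\mD_j$, $h-R_t^Ih=itR_t^IDh$.

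For (3), let $\|\phi\|_j=1$. Then $(R_t^Bf,\phi)_j=(f,g)_j$, where
$$
g=\eta^{-1}(I-itB^*D)^{-1}(U^{-1})^*\eta\phi .
$$
By \eqref{eq:coercive}, $g\in\mD_j$ and $\|g\|_j+t\|\pd g\|_j\lesssim1$. Split $g=g_1+g_2$ with $g_1\in\mK_j$ and $g_2$ orthogonal to $\mK_j$ in $\mH_j$. Then $g_2$ has pure degree $k$, so $\Gamma g_2=0$. It is orthogonal to $d\psi$ for all test forms $\psi$ of degree $k-1$, so $\delta(\eta^2wg_2)=0$. Hence $|\Gamma^*g_2|\lesssim2^j|g_2|$. It follows that $g_1\in\mV_j$ and $t\|\pd g_1\|_j\lesssim1$. So $|(f,g)_j|=|(f,g_1)_j|\lesssim\lambda$.
\end{proof}

From now on we fix an integer $N\ge M$, let $t_j=c\,2^{-j}$, and write
$$
R_j=R^B_{t_j},\qquad S_j=R^I_{t_j},\qquad \Theta_j=N^{-1/2}(R_{j+N}-R_j),\qquad \tp=4^{-N}\fp .
$$
For $i\ge j$, the operators $R_i$ and $S_i$ are uniformly bounded on $\mK_j$. The resolvent identity gives
\begin{equation}\label{eq:Theta}
\Theta_i=N^{-1/2}(1-2^{-N})(I-R_i)R_{i+N} .
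\end{equation}
We have to prove that $\sum_j\|\Theta_jv\|^2\lesssim\|v\|^2$.

\subsection{Test functions and two further families}

At $(j,y)$, consider the Hilbert space of those $f\in\mK_j$ for which
$$
\|f\|_*^2=\|f\|_j^2+\sum_{i\ge j}\|\Theta_if\|_j^2<\infty,
$$
and define
$$
\fy(h)=\max_f\big(2\re(h,f)_j-\|f\|_*^2\big).
$$
By the Riesz representation theorem, the maximiser $f=Yh$ is linear in $h$, with $\|Yh\|_j\le\|h\|_j$ and $\fy(h,g)=(Yh,g)_j$. In particular $0\le\fy\le\fn$. The operator $Y$ depends on $(j,y)$.

\begin{lem}\label{lem:y}
We have $\E\fy(h)-\fy(h)\ge\|\Theta_jYh\|_j^2$ and $\fy+\tp\sim\fn+\tp$.
\end{lem}

\begin{proof}
Use the maximiser $f=Yh$ from $(j,y)$ as a competitor at every $(j+1,y')$, and average with \eqref{eq:martingale}. The result is $\fy(h)+\|\Theta_jf\|_j^2$, because the term $i=j$ is absent at level $j+1$. This is the first claim.

For the second, test with $f=R_{j+N}h$. We have $\|DBf\|_j\lesssim\|h\|_j/t_{j+N}$, and so $\|(I-R_i)f\|_j\lesssim\min(1,2^{j+N-i})\|h\|_j$ for $i\ge j$. Since the resolvents commute, \eqref{eq:Theta} gives $\|f\|_*\lesssim\|h\|_j$. Taking $\eps f$ as a competitor and using Lemma \ref{lem:resolvent}(2), we find
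$$
\fy(h)\ge(\eps-C\eps^2)\fn(h)-C\eps\,\tp(h).
$$
A small fixed $\eps$ gives $\fn\lesssim\fy+\tp$.
\end{proof}

Next we transfer Corollary \ref{cor:c} from the norm $\fn+\fp$ to the much weaker norm $\fn+\tp$.

\begin{lem}\label{lem:e}
There is a family $\fe$ with $0\le\fe\lesssim\fn+\tp$ and $\fe-\E\fe\ge0$ such that, at each $(j,y)$, we have $\fn\lesssim N(\fe-\E\fe)$ on a subspace of $\mV_j$ of codimension at most $r$.
\end{lem}

\begin{proof}
Let $\fe=\fe'+\fe''$, where
$$
\fe'(h)=\min_{g\in\mV_j}\big(\fc(g)+\|h-g\|_j^2\big),\qquad
\fe''(h)=\frac1N\sum_{i\ge j}\|h-S_ih\|_j^2 .
$$
Clearly $\fe'\le\fn$. By Lemma \ref{lem:resolvent}, $\|h-S_ih\|_j^2\lesssim\min(\fn(h),4^{j+N-i}\,\tp(h))$. Hence $\fe''\lesssim\fn+\tp$. The minimiser $g=Zh$ in $\fe'$ is linear in $h$. Using it as a competitor at level $j+1$ gives
\begin{equation}\label{eq:defect}
(\fe-\E\fe)(h)\ge(\fc-\E\fc)(Zh)+N^{-1}\|h-S_jh\|_j^2\ge0 .
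\end{equation}

The minimiser satisfies $(h,\phi)_j=(Zh,\phi)_j+\fc(Zh,\phi)$ for all $\phi\in\mV_j$. Take $\phi=S_jh$, for which $\fc(\phi)\lesssim\|h\|_j^2$ by Lemma \ref{lem:resolvent}(4). Then $|(h,S_jh)_j|\lesssim\fc(Zh)^{1/2}\|h\|_j$, and so
$$
\|h\|_j^2\lesssim\fc(Zh)+\|h-S_jh\|_j^2 .
$$
Suppose that $Zh$ lies in the subspace of Corollary \ref{cor:c}, which is a condition of codimension at most $r$ on $h$. Then the right side is $\lesssim N(\fe-\E\fe)(h)$, by \eqref{eq:defect} and $N\ge M$.
\end{proof}

\subsection{Removing the parameter}

A Bellman function will control the solutions $h_l$ of the perturbed problems below, whereas we need the solution $h$ of the unperturbed one.

\begin{lem}\label{lem:parameter}
Let $\mV$ be a Hilbert space with squared norm $\fz$. Let $\fu$ be a quadratic form with $\lambda^{-1}\fz\le\fu\le\lambda\fz$. Let $\fd\ge0$ be a quadratic form with $\fz\le\Lambda\fd$ on a subspace of codimension at most $r$. Put $s_l=1/(l+1)$ for $0\le l\le r$. Given $h\in\mV$, define $h_l\in\mV$ by
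$$
(\fz+s_l\fu)(h_l,g)=\fu(h,g),\qquad g\in\mV .
$$
Then $h=\sum_lc_lh_l+h'$, where $|c_l|\le C$ and $\fz(h')\le C\Lambda\sum_l\fd(h_l)$. The constant $C$ depends only on $r$ and $\lambda$.
\end{lem}

\begin{proof}
Write $\fu(f,g)=\fz(Tf,g)$. The operator $T$ is self-adjoint, with spectrum in $J=[1/\lambda,\lambda]$, and $h_l=(I+s_lT)^{-1}Th$. Let $\Pi(x)=\prod_{l=0}^r(1+s_lx)$. By partial fractions, there is a linear isomorphism $(c_l)\mapsto p$ from $\C^{r+1}$ onto the polynomials of degree at most $r$, depending only on $r$, such that
\begin{equation}\label{eq:fractions}
\sum_lc_lh_l=Tp(T)\Pi(T)^{-1}h .
\end{equation}
Let $\|p\|$ be the sum of the moduli of the coefficients of $p$. For some unit vector in $\C^{r+1}$, the left side of \eqref{eq:fractions} lies in the given subspace. For the corresponding $p$ we have $\|p\|\gtrsim1$ and
$$
\fz(p(T)h)\lesssim\Lambda\sum_l\fd(h_l).
$$

Factor $p(x)=a\prod_i(x-\zeta_i)$, and note that $|a|\prod_i(1+|\zeta_i|)\ge\|p\|\gtrsim1$. Let $x_i$ be the point of $J$ nearest to $\zeta_i$. For $x\in J$ we have $|x-x_i|\le\min(\lambda,|x-\zeta_i|)$, and hence
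$$
(1+|\zeta_i|)|x-x_i|\le(1+\lambda+|x-\zeta_i|)|x-x_i|\le(1+2\lambda)|x-\zeta_i| .
$$
So $\tilde p(x)=\prod_i(1-x/x_i)$ satisfies $|\tilde p|\lesssim|p|$ on $J$, and also $\|\tilde p\|\lesssim1$ and $\tilde p(0)=1$. Thus $\Pi(x)-\tilde p(x)=xq(x)$, where $\deg q\le r$ and $\|q\|\lesssim1$. This gives
$$
h=Tq(T)\Pi(T)^{-1}h+\tilde p(T)\Pi(T)^{-1}h .
$$
By \eqref{eq:fractions}, the first term is a combination of the $h_l$ with bounded coefficients. Call the second term $h'$. The spectral theorem gives $\fz(h')\lesssim\fz(p(T)h)$.
\end{proof}

\subsection{Conclusion of the estimate for blocks}\label{sec:conclusion}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Define the families
\begin{gather*}
\fu=\fy+\tp,\qquad \fz=3\fn-2\fy+\tp+\fe,\\
\fd(h)=\|\Theta_jYh\|_j^2+\tfrac34\tp(h)+(\fe-\E\fe)(h).
\end{gather*}
By Lemmas \ref{lem:y} and \ref{lem:e}, we have $\fz\ge\fn$ and $\fz\sim\fu\sim\fn+\tp$. We also have $\fz\lesssim N\fd$ on a subspace of codimension at most $r$, and
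\begin{equation}\label{eq:super}
(\fz+s\fu)-\E(\fz+s\fu)\ge\fd,\qquad 0\le s\le1 .
\end{equation}

Let $v\in\clos{\ran(D)}$, so that $v\in\mK_j$ for all $j$. For $0\le l\le r$, the Bellman function is
$$
\Phi^l_j(y)=\max_{g\in\mV_j}\big(2\re(v,g)_{j,y}-(\fz+s_l\fu)_{j,y}(g)\big).
$$
It satisfies $0\le\Phi_j^l(y)\le\|v\|_{j,y}^2$. Fix $(j,y)$ and let $h_l$ be the maximiser, so that $(\fz+s_l\fu)(h_l,g)=(v,g)_j$ for $g\in\mV_j$. Using $h_l$ as a competitor at level $j+1$, we get from \eqref{eq:super} that
\begin{equation}\label{eq:bellman}
\fd(h_l)\le G_j*\Phi^l_{j+1}(y)-\Phi^l_j(y).
\end{equation}

Let $h\in\mV_j$ solve $\fu(h,g)=(v,g)_j$ for all $g\in\mV_j$. This means that $(v-Yh,g)_j=\tp(h,g)$. Lemma \ref{lem:resolvent}(3), with $t=t_{j+N}$, gives $\|R_{j+N}(v-Yh)\|_j^2\lesssim\tp(h)$. By \eqref{eq:Theta},
$$
\|\Theta_jv\|_j^2\lesssim\fq(h),\qquad\text{where }\ \fq(g)=\|\Theta_jYg\|_j^2+N^{-1}\tp(g).
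$$
The form $\fq$ satisfies both $\fq\lesssim\fd$ and $\fq\lesssim N^{-1}\fz$. Apply Lemma \ref{lem:parameter} with $\Lambda\sim N$. It gives
$$
\fq(h)\lesssim\sum_l\fq(h_l)+\fq(h')\lesssim\sum_l\fd(h_l)+N^{-1}\fz(h')\lesssim\sum_l\fd(h_l).
$$
Together with \eqref{eq:bellman}, this shows that for all $(j,y)$,
$$
\|\Theta_jv\|_{j,y}^2\lesssim\sum_{l=0}^r\big(G_j*\Phi^l_{j+1}(y)-\Phi^l_j(y)\big).
$$
Integrating in $y$, we obtain $\|\Theta_jv\|^2\lesssim\sum_l\big(\int\Phi_{j+1}^l-\int\Phi_j^l\big)$. The sum over $j$ telescopes, and $0\le\int\Phi_j^l\le\|v\|^2$. Hence $\sum_j\|\Theta_jv\|^2\lesssim\|v\|^2$. This proves the proposition, and Theorem \ref{th:main} with it.
\end{proof}

\section{Extremal weights}\label{sec:example}

In this section $\omega\in(0,\pi/2)$ is fixed, and implicit constants depend only on $\omega$. We set
$$
\beta=\tan\omega,\qquad J=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
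$$
We prove a lower bound in which a supremum replaces the square function. This stronger form will be needed for the functional calculus.

\begin{prop}\label{prop:example}
Let $n\ge2$ and let $K$ be large. There are a weight $w$ on $\R^n$ with $\sup w\le K\inf w$, a real function $b$ with $|b|\le\beta$, and a real non-zero $f\in H^1(\R^n)$, with the following property. If $a=(I_2+bJ)\oplus I_{n-2}$ and $L=-\divv_wa\nabla$, then
\begin{equation}\label{eq:example}
\int_{\R^n}\sup_{j\in\Z}|2^jL(I+4^jL)^{-1}f|^2\,dw\gtrsim K^{\omega/\pi}\int_{\R^n}|\nabla f|^2\,dw .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
For bounded $K$, take $w=1$ and $B=I$. For large $K$, the weight above has $[w]_{A_2}\le K$, and $B=\diag(1,a)$ has the required bounds. We have
\begin{equation}\label{eq:block}
Q_t^B\begin{bmatrix}0\\\nabla f\end{bmatrix}=-\begin{bmatrix}tL(I+t^2L)^{-1}f\\0\end{bmatrix}.
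\end{equation}
Now use \eqref{eq:discrete} and \eqref{eq:example}.
\end{proof}

\subsection{A model operator}

From now on $M$ is a large parameter and $\eps=1/M$. On the square $\Omega=(-3,3)^2$, with coordinates $(s,y)$, define
\begin{gather*}
\sigma(s,y)=s+(|y|^{3/4}-\eps^{3/4})_+,\qquad
\vartheta(y)=\frac12\int_0^y\max(|y'|,\eps)^{-3/4}\,dy',\\
\gamma(y)=\begin{cases}|y|^{1/4},&|y|>\eps,\\ \eps^{3/4},&|y|\le\eps,\end{cases}\qquad
A_0=\begin{bmatrix}1+\gamma(y)&0\\0&1\end{bmatrix}+\beta\sgn(y)J .
\end{gather*}
The matrix $A_0$ is elliptic uniformly in $M$. Without the term $\gamma$, it is the matrix of \cite{KKPT}. Since $|\vartheta|\le2\cdot3^{1/4}<\pi$, the map
$$
\Psi=\exp(-M\sigma-i\vartheta)
$$
is an orientation preserving bi-Lipschitz map of $\Omega$ into $\C=\R^2$. Its Jacobian is $\det\Psi'=M\vartheta'e^{-2M\sigma}$. Define $A$ on $\Psi(\Omega)$ by
$$
A\circ\Psi=\frac{\Psi'A_0\Psi'^{\,T}}{\det\Psi'}=W+\beta\sgn(y)J,
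$$
and set $A=I$ elsewhere. Here $W$ is symmetric and positive, with $\det W=1+\gamma$. The exponential map is conformal, so the largest eigenvalue $\lambda$ of $W$ satisfies
\begin{equation}\label{eq:lambda}
\lambda\sim\tr W=\frac{M^2(1+\gamma+|\pd_y\sigma|^2)+\vartheta'^2}{M\vartheta'}\sim M\gamma\ge M^{1/4}.
\end{equation}
For the second comparison, note that $(1+|\pd_y\sigma|^2)/\vartheta'\sim\gamma$, both for $|y|>\eps$ and for $|y|<\eps$, while $\vartheta'/M\le1$.

\subsection{Approximation by scalar weights}

Let $U$ be a disc containing $\clos{\Psi(\Omega)}$. Consider real matrix fields on $U$ which, together with their inverses, are positive with a fixed lower bound. Recall that $A_\nu$ \emph{$H$-converges} to $A$ if, for each $g\in H^{-1}(U)$, the solutions $u_\nu,u\in H^1_0(U)$ of $\divv A_\nu\nabla u_\nu=g=\divv A\nabla u$ satisfy $\nabla u_\nu\to\nabla u$ and $A_\nu\nabla u_\nu\to A\nabla u$ weakly in $L^2(U)$. We use the following results of Murat and Tartar, see \cite{MT} and \cite[Chapters 6, 10 and 12]{Ta}.
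\begin{itemize}
\item[(H1)] $H$-convergence is given by a compact metrisable topology. It is local, and it is implied by convergence almost everywhere.
\item[(H2)] If $A_\nu$ $H$-converges to $A$, if $u_\nu\to u$ weakly in $H^1(U)$, and if $\divv A_\nu\nabla u_\nu$ is bounded in $L^2(U)$, then $A_\nu\nabla u_\nu\to A\nabla u$ weakly in $L^2(U)$.
\item[(H3)] For fields depending on $x_1$ only, $H$-convergence is equivalent to weak-$*$ convergence of $1/A_{11}$, $A_{12}/A_{11}$, $A_{21}/A_{11}$ and $\det A/A_{11}$.
\end{itemize}

\begin{lem}\label{lem:laminate}
There are a function $\mu$, with $\mu\sim M$ on $\Psi(\Omega)$ and $\mu=1$ elsewhere, and matrices $A_\nu=w_\nu(I+b_\nu J)$ on $U$, with $|b_\nu|\le\beta$ and $M^{-1}\lesssim w_\nu\lesssim M$, such that $A_\nu$ $H$-converges to $A$ and $w_\nu\to\mu$ weak-$*$ in $L^\infty(U)$.
\end{lem}

\begin{proof}
We first realise a single value $W\pm\beta J$ of $A$. Rotations commute with $J$, so we may assume that $W=\diag(\lambda,(1+\gamma)/\lambda)$. Set
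$$
\theta=\frac1\lambda,\quad p=1+\frac\gamma{2(1+\beta^2)},\quad
X=\frac\theta{1-\theta}\Big(1-\frac1p\Big),\quad Z=\frac\theta{1-\theta}\cdot\frac\gamma2 .
$$
By \eqref{eq:lambda}, $\theta\le1/2$ and $X\sim Z\sim1/M$. Since $XZ\le1$, there are numbers $w_\pm$ with arithmetic mean $1/X$ and harmonic mean $Z$. They satisfy $Z/2\le w_\pm\le2/X$. By (H3) with the coordinates exchanged, fine layers of $w_+I$ and $w_-I$, in equal proportions and normal to the $x_2$-axis, $H$-converge to $\diag(1/X,Z)$.

Now take layers normal to the $x_1$-axis, made of $p(I\pm\beta J)$ in proportion $\theta$ and of $\diag(1/X,Z)$ in proportion $1-\theta$. The four quantities in (H3) have the means
$$
\frac\theta p+(1-\theta)X=\frac1\lambda,\qquad \mp\frac\beta\lambda,\qquad \pm\frac\beta\lambda,\qquad
\theta p(1+\beta^2)+(1-\theta)Z=\frac{1+\gamma+\beta^2}\lambda .
$$
These are their values for $W\pm\beta J$. The scalar weights used are $p$ and $w_\pm$, and their mean is $\theta p+(1-\theta)/X\sim M$. We let this formula define $\mu$ on $\Psi(\Omega)$.

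Let $\mathcal C$ be the closure of the set of pairs $(w(I+bJ),w)$ obeying the stated bounds, for $H$-convergence in the first entry and weak-$*$ convergence in the second. This topology is metrisable. We have shown that each value of $(A,\mu)$, viewed as a constant pair, belongs to $\mathcal C$. By (H1), $\mathcal C$ contains every pair that takes such a value on each square of a grid. Finally, $(A,\mu)$ is continuous outside a closed null set, so it is an almost everywhere limit of such pairs.
\end{proof}

\subsection{A lower bound for the resolvent}

Fix a Lipschitz function $f_0$, independent of $M$ and compactly supported in $\Omega\cap\{s<-1/2\}$, with $0\le f_0\le1$ and $f_0=1$ on $O_1=(-2,-1)\times(-2,2)$. Let $f=f_0\circ\Psi^{-1}$, extended by zero. Then
\begin{equation}\label{eq:energy}
\int_{\R^2}A\nabla f\cdot\nabla f\,dx=\int_\Omega A_0\nabla f_0\cdot\nabla f_0\lesssim1 .
\end{equation}
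For $t>0$, let $u_t\in H^1(\R^2)$ solve $-t^2\divv A\nabla u_t+\mu u_t=\mu f$. The maximum principle gives $0\le u_t\le1$.

\begin{lem}\label{lem:lower}
If $M$ is large, there is a finite set $\mathcal T\subset\{2^j:j\in\Z\}$ such that
$$
\int_U\max_{t\in\mathcal T}\frac{|f-u_t|^2}{t^2}\,\mu\,dx\gtrsim M^{2\omega/\pi}.
$$
\end{lem}

\begin{proof}
Let $\mathcal T$ consist of the powers of $2$ of the form $t=M^{3/8}e^{-M\tau}$ with $0\le\tau\le1/4$. There are about $M$ of them. Fix one, and set $u=u_t\circ\Psi$. In $\Omega$,
\begin{equation}\label{eq:model}
-\divv A_0\nabla u=V(f_0-u),\qquad V=t^{-2}(\mu\circ\Psi)\det\Psi' .
\end{equation}
Write $\chi=e^{-M(\sigma-\tau)}$. Then $V\sim M^{5/4}\vartheta'\chi^2$, so that
\begin{equation}\label{eq:V}
M\chi^2\lesssim V\lesssim M^2\chi^2\ \text{ in }\Omega,\qquad V\sim M^2\chi^2\ \text{ for }|y|<\eps .
\end{equation}
The potential $V$ nearly imposes a Dirichlet condition on the cusp $\{\sigma\le\tau\}$. We estimate $u$ from below near the tip $(\tau,0)$.

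\emph{Step 1: a barrier.} Write $s-\tau+i|y|=re^{i\varphi}$ with $0\le\varphi\le\pi$. Let
$$
\alpha=\frac12-\frac\omega\pi,\qquad \alpha'=\alpha+\frac18,\qquad \eta=\frac12\sin\frac\pi8,
$$
and set
$$
h=r^\alpha\cos(\alpha\varphi+\omega)+r^{\alpha'}\big(\cos(\alpha'\varphi+\omega)+\eta\big)-7\eps^\alpha .
$$
We work in the disc $\mathcal B=\{r<r_0\}$, where $r_0<1/2$ is small and depends only on $\omega$. There $h\le3$, and $h<0$ for $r\le\eps$. Since $\alpha\pi+\omega=\pi/2$, we also have
\begin{equation}\label{eq:barrier}
h\le2r^\alpha(\pi-\varphi)-\eta r^{\alpha'}-7\eps^\alpha .
\end{equation}
The function $h$ has the following four properties.

(a) \emph{$h<0$ on $\clos{\mathcal B}\cap\{\sigma\le\tau\}$.} On this set, $s\le\tau$ and $|y|^{3/4}\le r+\eps^{3/4}$. Hence $\pi-\varphi\le\pi(r^{1/3}+\eps/r)$. For $r\ge\eps$, \eqref{eq:barrier} gives $h\le2\pi r^{\alpha+1/3}-\eta r^{\alpha+1/8}+(2\pi-7)\eps^\alpha<0$.

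(b) \emph{On $\pd\mathcal B$ we have $h<0$ outside the arc $\mathcal A=\{\pi-\varphi\ge\eta r_0^{1/8}/2\}$, and $s+|y|^{3/4}\ge\tau+r_0/2$ on $\mathcal A$.} The first claim is \eqref{eq:barrier}. The second is clear for $\varphi\le\pi/3$. On the rest of $\mathcal A$ we have $|y|^{3/4}\gtrsim r_0^{27/32}$, so $|y|^{3/4}\ge2r_0$ if $r_0$ is small.

(c) \emph{$\divv A_0\nabla h\ge0$ weakly in $\mathcal B\cap\{r>\eps,\ \varphi<\pi\}$.} There $\gamma\le r^{1/4}$. For $y\ne0$,
$$
\divv A_0\nabla h=\Delta h+\gamma\,\pd_s^2h\ge\eta\alpha'^2r^{\alpha+1/8-2}-Cr^{\alpha+1/4-2}\ge0 .
$$
Across $\varphi=0$, the second component of $A_0\nabla h$ jumps by $2(\pd_yh|_{y=0+}+\beta\pd_sh)$. The cosine terms contribute nothing to this jump, because $\beta=\tan\omega$. So the jump equals $2\beta\eta\alpha'r^{\alpha'-1}\ge0$.

(d) \emph{$\int_{\mathcal B}V\chi h_+^2\gtrsim\eps^{2\alpha}$.} For a large constant $C_1$, we have $h\ge\eps^\alpha$ on the rectangle $C_1\eps<s-\tau<(C_1+1)\eps$, $|y|<\eps$. On it, $\chi\sim1$ and $V\sim\eps^{-2}$.

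\emph{Step 2: $u\gtrsim1$ near $\mathcal A$.} Test the equation for $u_t$ with $f-u_t$ and use the uniform ellipticity of $A_0$. This gives $\int_\Omega V|f_0-u|^2\lesssim1$. On the disc with centre $(-3/2,0)$ and radius $1/4$, we have $f_0=1$ and $V\gtrsim M$. So $u$ has mean at least $1/2$ on that disc.

Let $O_2=\Omega\cap\{s+|y|^{3/4}>\tau+r_0/4\}$. By \eqref{eq:V}, $V\le1$ on $O_2$ for large $M$. By \eqref{eq:model}, $u\ge0$ satisfies $-\divv A_0\nabla u+u\ge0$ in $O_1\cup O_2$. This open set is connected and does not depend on $M$, and by (b) it contains $\mathcal A$. Join the disc above to any point of $\mathcal A$ by a chain of discs well inside $O_1\cup O_2$, whose number and radii are controlled by $r_0$ alone. The weak Harnack inequality \cite[Theorem 8.18]{GT} bounds the infimum of $u$ on each disc from below by a multiple of its mean on the doubled disc. We obtain $u\ge3c_1$ in a neighbourhood of $\mathcal A$, with $c_1>0$ depending only on $\omega$.

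\emph{Step 3: comparison.} Let $\psi=(c_1h_+-u)_+$ in $\mathcal B$, extended by zero. By (a), (b) and Step 2, $\psi\in H^1$ has compact support in $\mathcal B_+=\mathcal B\cap\{\sigma>\tau\}$ and in the region of (c). Put
$$
I=\int_{\mathcal B_+}V\chi u^2 .
$$
As $f_0=0$ in $\mathcal B$, (c) and \eqref{eq:model} give
$$
\int|\nabla\psi|^2\le\int A_0\nabla(c_1h-u)\cdot\nabla\psi\le\int Vu\psi\le I^{1/2}\Big(\int V\chi^{-1}\psi^2\Big)^{1/2}.
$$
On each horizontal line, $\psi^2\le(\sigma-\tau)_+\int|\pd_s\psi|^2\,ds$. Since $V\chi^{-1}\lesssim M^2\chi$ and $\int_0^\infty M^2e^{-Mx}x\,dx=1$, it follows that $\int V\chi^{-1}\psi^2\lesssim\int|\nabla\psi|^2$. As $\chi\le1$ in $\mathcal B_+$, we conclude that
$$
\int V\chi\psi^2\le\int V\chi^{-1}\psi^2\lesssim I .
$$
Now $c_1h_+\le u+\psi$, so (a) and (d) give $I\gtrsim\eps^{2\alpha}=M^{2\omega/\pi-1}$.

Finally, sum over $t\in\mathcal T$. The values of $M\tau$ are spaced by $\log2$, so $\sum_t\chi1_{\{\sigma>\tau\}}\le2$ at each point. On $\mathcal B_+$, the measure $Vu^2\,ds\,dy$ is the pullback of $t^{-2}|f-u_t|^2\mu\,dx$. Hence the integral in the lemma is at least $\frac12\sum_tI\gtrsim M^{2\omega/\pi}$.
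\end{proof}

\subsection{Conclusion of the construction}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $n=2$. Take $A_\nu$ and $w_\nu$ from Lemma \ref{lem:laminate}, and extend them by $I$ and $1$ outside $U$. Choose $M\sim K^{1/2}$ so that $\sup w_\nu\le K\inf w_\nu$. Let $f_\nu\in H^1_0(U)$ solve $\divv A_\nu\nabla f_\nu=\divv A\nabla f$ in $U$. Then $f_\nu\to f$ weakly in $H_0^1(U)$. By \eqref{eq:energy},
$$
\int|\nabla f_\nu|^2w_\nu\,dx=\int A\nabla f\cdot\nabla f_\nu\,dx\to\int A\nabla f\cdot\nabla f\,dx\lesssim1 .
$$

Let $L_\nu=-w_\nu^{-1}\divv A_\nu\nabla$ and $u_{\nu,t}=(I+t^2L_\nu)^{-1}f_\nu$. For fixed $t$, this sequence is bounded in $H^1(\R^2)$. By Rellich's theorem and (H2), each of its weak limit points solves the equation for $u_t$. Hence $u_{\nu,t}\to u_t$ in $L^2(U)$, and
$$
\int_U\max_{t\in\mathcal T}\frac{|f_\nu-u_{\nu,t}|^2}{t^2}\,w_\nu\,dx\to\int_U\max_{t\in\mathcal T}\frac{|f-u_t|^2}{t^2}\,\mu\,dx .
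$$
Since $(f_\nu-u_{\nu,t})/t=tL_\nu u_{\nu,t}$, Lemma \ref{lem:lower} gives \eqref{eq:example} for $w_\nu$, $b_\nu$ and $f_\nu$ with $\nu$ large. Only the finitely many $2^j\in\mathcal T$ are used.

For $n>2$, keep the planar $w$, $b$, $f$ and $L$, and let $L_n=L-\Delta_{x'}$, where $x'\in\R^{n-2}$. Take $\phi\in C_0^\infty(\R^{n-2})$ with $\|\phi\|_2=1$, and let $\phi_R=R^{1-n/2}\phi(\cdot/R)$. As $R\to\infty$, we have $\|\nabla(f\otimes\phi_R)\|\to\|\nabla f\|$. Moreover
$$
\big\|(I+t^2L_n)^{-1}(f\otimes\phi_R)-\big((I+t^2L)^{-1}f\big)\otimes\phi_R\big\|\le t^2\|f\|\,\|\Delta\phi_R\|_2\to0 .
$$
So $f\otimes\phi_R$ satisfies \eqref{eq:example} for large $R$.
\end{proof}

\section{Consequences}

\subsection{Functional calculus}

Let $S_\nu^o=\{z\ne0:|\arg(\pm z)|<\nu\}$. For $\phi\in H^\infty(S_\nu^o)$, we set $\phi(DB)=0$ on $\nul(DB)$.

\begin{cor}\label{cor:calculus}
Under the assumptions of Theorem \ref{th:main}, let $\omega<\nu<\pi/2$. Then
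$$
\|\phi(DB)\|\le C\,[w]_{A_2}^{\,\omega/\pi}\|\phi\|_\infty,\qquad \phi\in H^\infty(S_\nu^o),
$$
where $C$ depends only on $n$, $m$, $\kappa$, $\|B\|_\infty$ and a lower bound for $\nu-\omega$. For $n\ge2$, $k=1$, $m=2$ and $0<\omega<\nu<\pi/2$, the order $[w]_{A_2}^{\omega/\pi}$ is attained, with $\kappa\ge1/2$ and $\|B\|_\infty\le2/\cos\omega$.
\end{cor}

\begin{proof}
The usual passage from quadratic estimates to functional calculus \cite{ADMc} gives
$$
|(\phi(DB)v,g)|^2\lesssim\|\phi\|_\infty^2\int_0^\infty\|Q_t^Bv\|^2\,\frac{dt}t\int_0^\infty\|(Q_t^B)^*g\|^2\,\frac{dt}t,
$$
with a constant that involves only the resolvent bounds. Write $g=B^*g_1+g_2$, with $g_1\in\clos{\ran(D)}$, $g_2\in\nul(D)$ and $\kappa\|g_1\|\le\|g\|$. Then $(Q_t^B)^*g=B^*Q_t^{B^*}g_1$. So Theorem \ref{th:main}, for $B$ and for $B^*$, gives the upper bound.

For the lower bound, take $w$, $a$, $L$ and $f$ from Proposition \ref{prop:example}, with $\|\nabla f\|=1$. Let $u_t=(I+t^2L)^{-1}f$ and $q_j=|2^jLu_{2^j}|^2$. Then $\int\sup_jq_j\,dw\gtrsim K^{\omega/\pi}$. By Theorem \ref{th:main}, \eqref{eq:discrete} and \eqref{eq:block}, $\int\sum_jq_j\,dw\lesssim K^{\omega/\pi}$. From $q_j^2=\sum_{i\ge j}(q_i-q_{i+1})(q_i+q_{i+1})$ we get
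$$
\sup_jq_j^2\le2\sup_j|q_j-q_{j+1}|\,\sum_jq_j .
$$
The Cauchy--Schwarz inequality then gives $\int\sup_j|q_j-q_{j+1}|\,dw\gtrsim K^{\omega/\pi}$. Averaging over signs, we find a finite sum $F=\sum_j\eps_j(q_j-q_{j+1})$, with $\eps_j=\pm1$, such that $\int|F|\,dw\gtrsim K^{\omega/\pi}$. Set
$$
\phi(z)=\sum_j\eps_j\Big(\frac1{1+4^jz^2}-\frac1{1+4^{j+1}z^2}\Big),\qquad
\zeta=\sin\omega\,\sgn F,\qquad T=\begin{bmatrix}1&\zeta\\0&1\end{bmatrix}.
$$
The function $\phi$ is bounded on $S_\nu^o$ by a constant depending only on $\nu$.

Let $B$ act by $T$ on the two scalar components, and by $a^T\oplus a$ on the two vector components. It satisfies \eqref{eq:accretive} with the stated bounds. Let $v$ have zero scalar part and vector part $(0,\nabla f)$. Then $P_t^Bv$ has vector part $\nabla U$, where $U+t^2T(L^*\oplus L)U=(0,f)$. Thus $U=(U_1,u_t)$ with $U_1=-(I+t^2L^*)^{-1}\zeta\,t^2Lu_t$, and
$$
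(a^T\nabla U_1,\nabla f)=(L^*U_1,f)=-\int\zeta\,|tLu_t|^2\,dw .
$$
Summing over the terms of $\phi$, we obtain $\|a\|_\infty\|\phi(DB)v\|\ge\int\zeta F\,dw\gtrsim K^{\omega/\pi}$, while $\|v\|=1$ and $[w]_{A_2}\le K$.
\end{proof}

\subsection{Square roots}

\begin{cor}\label{cor:kato}
Let $w\in A_2(\R^n)$ and $a\in L^\infty(\R^n;\mathcal L(\C^{mn}))$. Assume that $\re(a\nabla u,\nabla u)\ge\kappa\|\nabla u\|^2$ and $|\arg(a\nabla u,\nabla u)|\le\omega$ for all non-zero $u\in H^1(w;\C^m)$. Then $L=-\divv_wa\nabla$ satisfies
$$
C^{-1}[w]_{A_2}^{-\omega/(2\pi)}\|\nabla u\|\le\|\sqrt L\,u\|\le C\,[w]_{A_2}^{\,\omega/(2\pi)}\|\nabla u\|,\qquad u\in H^1(w;\C^m),
$$
where $C$ depends only on $n$, $m$, $\kappa$ and $\|a\|_\infty$. For $n\ge2$ and $0<\omega<\pi/2$, both orders are attained by real scalar equations.
\end{cor}

\begin{proof}
The operator $L$ is injective and maximal accretive. It therefore satisfies quadratic estimates with absolute constants \cite{ADMc}, and for $u\in\dom(L)$,
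$$
\|\sqrt L\,u\|^2\sim\int_0^\infty\|tL(I+t^2L)^{-1}u\|^2\,\frac{dt}t .
$$
The upper bound follows from \eqref{eq:block}, Theorem \ref{th:main} and density. Its sharpness follows from Proposition \ref{prop:example}. The lower bound follows from the upper bound for $L^*$, since $\kappa\|\nabla u\|^2\le\|\sqrt L\,u\|\|\sqrt{L^*}u\|$.

Finally, suppose that $\|\nabla g\|\le\Lambda\|\sqrt{L^*}g\|$ for all $g$. The identity $(\sqrt L\,u,\sqrt{L^*}g)=(a\nabla u,\nabla g)$ then gives $\|\sqrt L\,u\|\le\Lambda\|a\|_\infty\|\nabla u\|$. So the adjoints of the operators in Proposition \ref{prop:example} show that the lower bound is sharp.
\end{proof}

\subsection{Well-posedness near the weighted Laplacian}

The constant in Theorem \ref{th:main} stays bounded as $\omega\to0$. This has the following consequence for the system $\divv A\nabla u=0$ in $\R^{1+n}_+$. Well-posedness is understood as in \cite[Section 5.1]{ARR}.

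\begin{cor}\label{cor:bvp}
There is $c>0$, depending only on $n$ and $m$, such that the Dirichlet, regularity and Neumann problems with data in $L^2(w)$ are well-posed for all $t$-independent $A$ with
$$
\|w^{-1}A-I\|_\infty\le\frac c{\log(e[w]_{A_2})} .
$$
\end{cor}

\begin{proof}
Let $k=1$, and let $\chi^+$ be the indicator function of the right half-plane. In \cite[Section 4.1]{ARR}, a multiplier $B$ is obtained from $w^{-1}A$ by a pointwise rational map which is smooth near $I$ and fixes $I$. By \cite[Theorem 5.2]{ARR}, the three problems are well-posed if three maps are isomorphisms. These send an element of $\chi^+(DB)\mH$ to its scalar part in $L^2(w;\C^m)$, or to its vector part in $\clos{\ran(\nabla)}$, and an element of $\chi^+(BD)\mH$ to its scalar part. For $B=I$, the spectral subspace is the graph of $-\nabla(-\divv_w\nabla)^{-1/2}$, which is an isometry onto $\clos{\ran(\nabla)}$. Each of the three maps is then $2^{-1/2}$ times a unitary map. As $\chi^+(BD)=\chi^+(DB^*)^*$, it suffices to make $\|\chi^+(DB)-\chi^+(D)\|$ smaller than a suitable absolute constant, for $B$ and for $B^*$.

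Let $\varrho=1/(2\log(e[w]_{A_2}))$. On the ball $\|B-I\|_\infty<\varrho$, \eqref{eq:accretive} holds with $\kappa=1/2$ and $\omega=\arcsin\varrho\le\pi/6$, and then $[w]_{A_2}^{\omega/\pi}\le e$. By Corollary \ref{cor:calculus}, the truncations of $\sgn(DB)=\frac2\pi\int_0^\infty Q_t^B\,\frac{dt}t$ are uniformly bounded on this ball. They are holomorphic in $B$ and converge strongly. So $\chi^+(DB)=\frac12(\sgn(DB)^2+\sgn(DB))$ is holomorphic on the ball, with a bound depending only on $n$ and $m$. The Schwarz lemma gives $\|\chi^+(DB)-\chi^+(D)\|\lesssim\|B-I\|_\infty/\varrho\lesssim c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADMc} D. Albrecht, X. Duong and A. McIntosh, Operator theory and harmonic analysis, \emph{Proc. Centre Math. Appl. Austral. Nat. Univ.} 34 (1996), 77--136.

\bibitem{AEN} A. Ataei, M. Egert and K. Nystr\"om, The Kato square root problem for weighted parabolic operators, \emph{Anal. PDE} 18 (2025).

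\bibitem{AHLMcT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\R^n$, \emph{Ann. of Math.} 156 (2002), 633--654.

\bibitem{AMR} P. Auscher, A. J. Morris and A. Ros\'en, Quadratic estimates for degenerate elliptic systems on manifolds with lower Ricci curvature bounds and boundary value problems, arXiv:2209.11529.

\bibitem{ARR} P. Auscher, A. Ros\'en and D. Rule, Boundary value problems for degenerate elliptic equations and systems, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), 951--1000; arXiv:1307.5056.

\bibitem{AKMc} A. Axelsson, S. Keith and A. McIntosh, Quadratic estimates and functional calculi of perturbed Dirac operators, \emph{Invent. Math.} 163 (2006), 455--497.

\bibitem{BFP} F. Bernicot, D. Frey and S. Petermichl, Sharp weighted norm estimates beyond Calder\'on--Zygmund theory, \emph{Anal. PDE} 9 (2016), 1079--1113.

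\bibitem{BR1} G. Brocchi and A. Ros\'en, The metric for matrix degenerate Kato square root operators, arXiv:2404.09580.

\bibitem{BR2} G. Brocchi and A. Ros\'en, Global quadratic estimates for degenerate elliptic operators on cylinders, arXiv:2607.14902.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, Compensated compactness and Hardy spaces, \emph{J. Math. Pures Appl.} 72 (1993), 247--286.

\bibitem{CR} D. Cruz-Uribe and C. Rios, The Kato problem for operators with weighted ellipticity, \emph{Trans. Amer. Math. Soc.} 367 (2015), 4727--4756.

\bibitem{CT} A. Culiuc and S. Treil, The Carleson embedding theorem with matrix weights, arXiv:1508.01716.

\bibitem{FKS} E. Fabes, C. Kenig and R. Serapioni, The local regularity of solutions of degenerate elliptic equations, \emph{Comm. Partial Differential Equations} 7 (1982), 77--116.

\bibitem{Fe} M. Feischl, Inf-sup stability implies quasi-orthogonality, arXiv:2008.12198.

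\bibitem{Ga} T. Gantumur, Projection geometry and relaxed quasi-orthogonality for inf-sup stable Galerkin methods, arXiv:2609.16265.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{H} T. Hyt\"onen, The sharp weighted bound for general Calder\'on--Zygmund operators, \emph{Ann. of Math.} 175 (2012), 1473--1506.

\bibitem{KKPT} C. Kenig, H. Koch, J. Pipher and T. Toro, A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations, \emph{Adv. Math.} 153 (2000), 231--298.

\bibitem{Mc} A. McIntosh, On the comparability of $A^{1/2}$ and $A^{*1/2}$, \emph{Proc. Amer. Math. Soc.} 32 (1972), 430--434.

\bibitem{MT} F. Murat and L. Tartar, $H$-convergence, in \emph{Topics in the mathematical modelling of composite materials}, Birkh\"auser, 1997, 21--43.

\bibitem{NPTV} F. Nazarov, G. Pisier, S. Treil and A. Volberg, Sharp estimates in vector Carleson imbedding theorem and for vector paraproducts, \emph{J. Reine Angew. Math.} 542 (2002), 147--171.

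\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, Two weight inequalities for individual Haar multipliers and other well localized operators, \emph{Math. Res. Lett.} 15 (2008), 583--597.

\bibitem{Ta} L. Tartar, \emph{The general theory of homogenization. A personalized introduction}, Springer, 2009.

\end{thebibliography}

\end{document}
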